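\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\partial}

\title{The Number of Straight Line Orbits of a Polynomial Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the straight line orbits (SLOs) of a natural Hamiltonian with two degrees of freedom and a real polynomial potential of degree $N$. Unless the potential is central or depends on a single linear form, there are at most $2N+O(\sqrt N\log^2N)$ such lines. There are at most $2N$ if no more than one direction carries four or more of them. Examples have $2N$ lines for every even $N\ge4$ and $2N-1$ for every odd $N\ge3$, so the maximum is asymptotic to $2N$. The general theory of polynomial vector fields gives only $3N-4$. The proof rests on an inequality for homogeneous potentials.
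\end{abstract}

\section{Introduction}

A force field that guides a particle along a prescribed curve must be specially arranged, and each further curve constrains it more. For the natural Hamiltonian
\begin{equation}\label{H}
 H(q,p)=\tfrac12|p|^2+V(q)
\end{equation}
the simplest curves to prescribe are lines. Howard and Meiss \cite{HM} found the general form of a potential having one given line as an orbit. They also determined the lines through the origin for sums of homogeneous potentials, and gave examples with several SLOs. Here we treat all lines of the plane at once. The \emph{direct} question is how many SLOs a polynomial potential of degree $N$ can have. The \emph{inverse} question is how large the degree must be if $k$ lines are prescribed.

A line is an SLO exactly when $\nabla V$ is tangent to it, so SLOs are the invariant lines of a polynomial vector field of degree $m=N-1$. Art\'es, Gr\"unbaum and Llibre \cite{AGL} showed that a real planar field of degree $m$ with finitely many invariant lines has at most $3m-1$ of them. They also disproved an earlier conjecture that the maximum is $2m+1$ for even $m$ and $2m+2$ for odd $m$: a field of degree five can have $14$. For potentials their theorem gives the bound $3N-4$, and we know of no better one in the literature. The fields with infinitely many invariant lines were described by Guerville-Ball\'e and Viu-Sos \cite{GV}.

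We show that for gradient fields the disproved conjecture is asymptotically correct. The main theorem is stated in \S\ref{sec:slo}, where it is reduced to a problem about the leading homogeneous part of $V$. That problem is solved in \S\ref{sec:hom}. In \S\ref{sec:ex} we give potentials with $2N$ lines, among them a modification of the hyper-H\'enon-Heiles family of \cite{HM}.

Our count should be distinguished from that of the eigenvectors of a symmetric tensor \cite{CS,Mac}. These correspond to lines through the origin, of which a noncentral planar potential has at most $N$. The difficulty here comes from parallel lines. It is also essential that the lines be real: the gradient of $(x^N+y^N)/N-(x^2+y^2)/2$ has $3N-4$ complex invariant lines for $N\ge3$.

\section{Straight Line Orbits}\label{sec:slo}

Throughout, $V$ is a real polynomial on $\R^2$ of degree $N\ge2$, with homogeneous parts $V_N,V_{N-1},\dots$, and $U=V_N$. A line is an SLO if it contains a nonconstant solution of $\ddot q=-\nabla V$. We write $\sigma(V)$ for the number of such lines. To a direction $\theta\in\R/\pi\Z$ we attach the \emph{frame}
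\[
 x=q_1\cos\theta+q_2\sin\theta,\qquad y=-q_1\sin\theta+q_2\cos\theta,
\]
and we put $r=|q|$.

Call $V$ \emph{exceptional} if it is central (a function of the distance to some point) or a function of one linear form. Exceptional potentials have infinitely many SLOs. The first assertion of the next lemma is the planar criterion of \cite{HM}.

\begin{lem}\label{lem:basic}
The line $y=d$ is an SLO if and only if $y-d$ divides $\pr_yV$. If $V$ is not exceptional and has $k$ SLOs of direction $\theta$, then $k\le N-1$ and $y^k$ divides $\pr_yU$.
\end{lem}

\begin{proof}
A nonconstant solution on the line forces $\pr_yV$ to vanish on a segment, hence on the whole line. Conversely, if $\pr_yV(x,d)\equiv0$, any solution of $\ddot x=-\pr_xV(x,d)$ gives an orbit. With $k$ such lines, $\prod_j(y-d_j)$ divides the nonzero polynomial $\pr_yV$. Now compare the terms of degree $N-1$.
\end{proof}

\begin{thm}\label{thm:main}
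There is an absolute constant $C$ such that every nonexceptional potential of degree $N$ satisfies
\begin{equation}\label{main}
 \sigma(V)\le 2N+C\sqrt N\,\log^2N .
\end{equation}
Moreover, let $T$ be the number of directions that carry four or more SLOs. Then $\sigma(V)\le2N$ if $T\le1$, and $\sigma(V)\le2N+8T+4T\lceil\log_2T\rceil$ if $T\ge2$.
\end{thm}

\begin{proof}
If $U$ is a multiple of $r^N$, apply Lemma~\ref{lem:central} below. Otherwise, by Lemma~\ref{lem:basic}, the numbers of SLOs in the various directions satisfy the hypotheses of Theorem~\ref{thm:forms}, which gives all three bounds.
\end{proof}

\begin{cor}\label{cor:max}
The maximum of $\sigma(V)$ over nonexceptional potentials of degree $N$ is asymptotic to $2N$. A nonexceptional potential having $k$ prescribed lines as orbits has degree at least $k/2-O(\sqrt k\log^2k)$, and the factor $\tfrac12$ cannot be increased.
\end{cor}

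\begin{proof}
The bounds follow from \eqref{main}; for the second we may assume $N<k$. Their sharpness follows from the examples of \S\ref{sec:ex}.
\end{proof}

\subsection{Potentials with a central leading term}

When $U$ is a multiple of $r^N$ it does not restrict the directions of the lines, and we must use the lower terms. The \emph{order} of a trigonometric polynomial is its highest frequency. A nonzero one of order $M$, all of whose frequencies have the same parity, has at most $M$ zeros in $\C/\pi\Z$, counted with multiplicity.

\begin{lem}\label{lem:central}
If $U$ is a multiple of $r^N$ and $V$ is not central, then $\sigma(V)\le2N-2$.
\end{lem}

\begin{proof}
We may take $U=r^N$, with $N=2n$. Let $u_l(\theta)=V_{N-l}(\cos\theta,\sin\theta)$. Its frequencies are at most $N-l$ and have the parity of $l$. The coefficient of $x^{N-2}$ in $\pr_yV(x,d)$ is $u_1'(\theta)+Nd$. Hence the only possible SLO of direction $\theta$ is
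\[
 y=d(\theta)=-u_1'(\theta)/N .
\]
If $u_1$ has order at most one, a translation removes $V_{N-1}$. All SLOs then pass through the origin, and their directions are zeros of every $u_l'$. Since $V$ is not central, some $u_l'$ is nonzero, and $\sigma(V)\le N-2$.

Now let $u_1$ have order $j=2\mu+1$, with $3\le j\le N-1$. Write
\[
 \pr_yV(x,d(\theta))=\sum_{l\ge1}A_l(\theta)\,x^{N-1-l},\qquad A_1\equiv0 .
\]
The directions of the SLOs are the common zeros of the $A_l$. With $z=q_1+iq_2=e^{i\theta}(x+iy)$ we have
\begin{equation}\label{mono}
 \pr_y(z^\alpha\bar z^\beta)=ie^{i(\alpha-\beta)\theta}(x+iy)^{\alpha-1}(x-iy)^{\beta-1}\big[(\alpha-\beta)x-i(\alpha+\beta)y\big].
\end{equation}
Therefore $A_l=u_l'+\sum_{m=1}^l f_{l,m}\,d^{\,m}$, where $f_{l,m}$ contains only frequencies present in $u_{l-m}$. In particular the frequencies of $A_l$ have the parity of $l$. If $A_1,\dots,A_{l-1}$ vanish identically, induction shows that $u_m$ has order at most $mj$ for $m<l$. Then $A_l$ has order at most $\max(N-l,lj)$.

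Put $s=\lfloor N/(j+1)\rfloor+1$. Then $2\le s\le N-1$ and $sj<N+j\le2N-1$. So it suffices to show that $A_1,\dots,A_s$ do not all vanish identically.

Suppose that they do, so that $u_l$ has order at most $lj$ for $l\le s$. Let $\epsilon e^{ij\theta}$ be the top term of $i\,d(\theta)$, and let $b_l\epsilon^l$ be the coefficient of $e^{ilj\theta}$ in $u_l$. This is the coefficient of $z^{n+\mu l}\bar z^{\,n-(\mu+1)l}$ in $V$. We have $b_0=1$, and $b_s=0$ because $sj>N-s$. Set
\[
 \eta=\frac{\epsilon e^{ij\theta}}{x},\qquad w=\frac{\eta(1+\eta)^\mu}{(1-\eta)^{\mu+1}},\qquad B(w)=\sum_{l=0}^sb_lw^l .
\]
By \eqref{mono}, for $l\le s$ the term of frequency $lj$ in $A_lx^{N-1-l}$ is the term of degree $l$ in $\eta$ of
\[
 ix^{N-1}(1-\eta^2)^{n-1}\big[(j+\eta)wB'(w)-N\eta B(w)\big].
\]
The bracket is thus $O(\eta^{s+1})$. This determines $b_1,\dots,b_s$ recursively, since $b_l$ first appears in the coefficient of $\eta^l$, with the factor $jl$. So the $b_l$ are Taylor coefficients of the exact solution $\hat B$ of $(j+\eta)w\hat B'=N\eta\hat B$, $\hat B(0)=1$.

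To find $\hat B$, put $\xi=-\eta/(j+\eta)$, $P=1-(j-1)\xi$, $Q=1+(j+1)\xi$ and $\kappa=j^2-1$. Then
\[
 w=-j\xi P^\mu Q^{-\mu-1},\qquad \frac{dw}{w}=\frac{(1-\kappa\xi)\,d\xi}{\xi PQ},\qquad d(PQ)=2(1-\kappa\xi)\,d\xi .
\]
The equation reads $d\log\hat B=-N\xi\,dw/w$, whence $\hat B=(PQ)^{-n}$. Define
\[
 \sum_lh_l\xi^l=P^{-n-\mu s-1}\,Q^{(\mu+1)s-n-1}.
\]
Evaluating $b_s=\operatorname{Res}\hat Bw^{-s-1}dw$ and $sb_s=\operatorname{Res}w^{-s}d\hat B$ at $\xi=0$ gives
\[
 (-j)^sb_s=h_s-\kappa h_{s-1},\qquad (-j)^ssb_s=-N(h_{s-1}-\kappa h_{s-2}).
\]
Since $b_s=0$, it follows that $h_s/h_{s-1}=h_{s-1}/h_{s-2}$.

However, the $h_l$ are positive and their successive ratios strictly decrease. This is clear for $P^{-\alpha}$ with $\alpha>1$, where the ratios are $(j-1)(\alpha+l-1)/l$. The property survives multiplication by $1+b\xi$ with $b>0$, which replaces $h_l^2-h_{l+1}h_{l-1}$ by
\[
 (h_l^2-h_{l+1}h_{l-1})+b(h_lh_{l-1}-h_{l+1}h_{l-2})+b^2(h_{l-1}^2-h_lh_{l-2})>0
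\]
(with $h_{-1}=0$). The exponent of $Q$ is a nonnegative integer by the choice of $s$, so we have a contradiction.
\end{proof}

\section{Homogeneous Potentials}\label{sec:hom}

It remains to bound the orders of vanishing that Lemma~\ref{lem:basic} imposes on the leading term.

\begin{thm}\label{thm:forms}
Let $U$ be a real form of degree $N\ge2$ that is not a multiple of $r^N$. Let $\theta_1,\dots,\theta_D$ be distinct directions, with frames $(x_i,y_i)$, and suppose that $y_i^{k_i}$ divides $\pr_{y_i}U$, where $1\le k_i\le N-1$. Let $T$ be the number of indices with $k_i\ge4$. Then $\sum_ik_i$ satisfies the three bounds stated for $\sigma(V)$ in Theorem~\ref{thm:main}.
\end{thm}

Let $R=q_1\pr_{q_2}-q_2\pr_{q_1}$, which equals $x\pr_y-y\pr_x$ in every frame, and define
\[
 G=RU,\qquad u(\theta)=U(\cos\theta,\sin\theta),\qquad g=u''+Nu,\qquad c_i=u(\theta_i).
\]
The form $G$ is nonzero and restricts to $u'$ on the unit circle. The hypothesis says that $U-c_ix_i^N$ is divisible by $y_i^{k_i+1}$. Consequently
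\begin{align}
 G&=-Nc_i\,x_i^{N-1}y_i+y_i^{k_i}(\cdots),\label{G}\\
 g(z)&=M_i(z)+O\big((z-\theta_i)^{k_i-1}\big),\qquad M_i(z)=N(N-1)c_i\cos^{N-2}(z-\theta_i)\sin^2(z-\theta_i).\label{g}
\end{align}
By \eqref{G} every $\theta_i$ is a zero of $G$, so $D\le N$.

If the term $M_i$ were absent, $g$ would vanish to order $k_i-1$ at $\theta_i$, and we would get $\sum k_i\le D+N\le2N$. We shall see that $M_i$ usually just displaces these zeros a little. The directions for which this fails are few, and for them we recover the loss from the zeros of $G$.

If $g\equiv0$, then $N=\omega^2$ for an integer $\omega\ge2$, and $u=c\cos\omega(\theta-\theta_0)$. In this case $D\le\omega$ and all $c_i\ne0$, so \eqref{g} forces $k_i\le3$. Thus $\sum k_i\le3\omega\le2N$. From now on we assume $g\not\equiv0$.

\subsection{Short directions}

We regard $g$ as an entire function. It is real on $\R$, its modulus is $\pi$-periodic, and it has at most $N$ zeros in $\C/\pi\Z$. For each index with $k_i\ge4$ and $c_i\ne0$, choose a real representative $\theta_i$ and put
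\[
 \ell=\frac1{2\sqrt N},\qquad \tau_i=\tfrac12N|c_i| .
\]
Let $K_i$ be the component of $\{z\in\C:|g(z)|<\tau_i\}$ containing $\theta_i$. It is symmetric about $\R$. Call the index \emph{short} if $K_i$ lies in the disc $|z-\theta_i|<\ell$, and \emph{long} otherwise. Indices with $k_i\le3$ or $c_i=0$ are neither. Let $L$ be the set of long indices and $t=|L|\le T$.

We shall use the following fact twice. Let $\gamma$ be a path joining two real points, and let $\xi\notin\gamma$ be a real point between them. Then $\gamma$, followed by its mirror image traversed backwards, is a closed curve $\hat\gamma$ with \emph{odd} winding number about $\xi$. Indeed, $\arg(z-\xi)$ changes by the same odd multiple of $\pi$ along each half.

\begin{lem}\label{lem:sep}
Let $i$ be short or long, and let $\theta'$ be a real zero of $u'$ with $0<|\theta'-\theta_i|\le\ell$. Then $|g(\xi)|\ge2\tau_i$ at some point $\xi$ strictly between $\theta_i$ and $\theta'$.
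\end{lem}

\begin{proof}
Put $\omega=\sqrt N$ and $s=\theta'-\theta_i$. Variation of constants in $u''+Nu=g$ gives
\[
 0=u'(\theta')=-\omega c_i\sin\omega s+\int_0^s\cos\big(\omega(s-s')\big)\,g(\theta_i+s')\,ds' .
\]
Here $|\omega s|\le\frac12$, so the cosine is positive. If $|g|<N|c_i|$ on the open interval, the integral is smaller in modulus than $\omega|c_i\sin\omega s|$, which is impossible.
\end{proof}

\begin{lem}\label{lem:short}
We have $\displaystyle 2t+\sum_{i\notin L}(k_i-1)\le N$.
\end{lem}

\begin{proof}
Let $i$ be short. From $|\cos s|\le e^{|s|^2/2}$ and $|\sin s|\le|s|e^{|s|^2/2}$ we obtain, on the closure of $K_i$,
\[
 |M_i|\le N^2|c_i|\,\ell^2e^{N\ell^2/2}=\tfrac14e^{1/8}N|c_i|<\tau_i .
\]
Since $|g|=\tau_i$ on $\pr K_i$, Rouch\'e's theorem shows that $g$ and $g-M_i$ have equally many zeros in $K_i$. By \eqref{g} there are at least $k_i-1$.

Next, $K_i$ contains no real zero $\theta'\ne\theta_i$ of $u'$. Otherwise join $\theta_i$ to $\theta'$ by a path $\gamma$ in $K_i$, and take $\xi$ from Lemma~\ref{lem:sep}. The curve $\hat\gamma\subset K_i$ winds about $\xi$. The maximum principle then gives $|g(\xi)|<\tau_i$, a contradiction.

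Two components of sublevel sets of $|g|$ are either disjoint or nested. It follows that the short sets $K_i$ and their translates by $\pi\Z$ are pairwise disjoint, and that they contain no other $\theta_j$ modulo $\pi$.

Finally, by \eqref{g}, the function $g$ has a double zero at each long $\theta_j$. It has a zero of multiplicity at least $k_j-1$ at each $\theta_j$ that is neither short nor long. All the zeros we have found are distinct from one another in $\C/\pi\Z$, apart from the stated multiplicities, and their total is at most $N$.
\end{proof}

\subsection{Long directions}

Neighboring long sets $K_i$ are separated by channels in which $|g|$ is larger. A thin channel would force $g$ to grow faster than its degree allows. This is the principle behind the Denjoy--Carleman--Ahlfors theorem; we use it in an elementary form, by a doubling argument due to Domar \cite{Dom}.

\begin{lem}\label{lem:long}
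Let $m$ be the least integer with $2^m\log2>3N$. Then $t\le(32m+1)\lceil8\pi\sqrt N\,\rceil$. In particular $t=O(\sqrt N\log N)$.
\end{lem}

\begin{proof}
A period is covered by $\lceil8\pi\sqrt N\,\rceil$ intervals of length $\ell/4$. Let $J$ be one of them, and relabel the long directions in $J$ as $\theta_1<\dots<\theta_p$. We show that $p-1\le32m$.

Let $\Delta$ be the open disc of radius $\ell/2$ about the midpoint of $J$. It lies within distance $\ell$ of each $\theta_i$, so it contains none of the $K_i$. For $i<p$ put $\rho_i=\max(\tau_i,\tau_{i+1})$. By Lemma~\ref{lem:sep} there is $\xi_i\in(\theta_i,\theta_{i+1})$ with $|g(\xi_i)|\ge2\rho_i$. Let $W_i$ be the component of $\{z\in\Delta:|g(z)|>\rho_i\}$ containing $\xi_i$. It is symmetric about $\R$.

\emph{The sets $W_i$ are disjoint.} Suppose that $W_i$ meets $W_j$, where $j\ne i$ and $\rho_i\le\rho_j$. Then $W_j\subset W_i$, so a path $\gamma$ in $W_i$ joins $\xi_i$ to $\xi_j$. For one index $a\in\{i,i+1\}$ the point $\theta_a$ lies between $\xi_i$ and $\xi_j$. The connected set $K_a$ misses $\hat\gamma\subset W_i$, because $|g|<\rho_i$ on $K_a$. Hence $\hat\gamma$ has odd winding number about every point of $K_a$. This forces $K_a\subset\Delta$, a contradiction.

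\emph{We have $|g|\le e^{3N}\rho_i$ on $\Delta$.} Since $K_i$ is long and connected, it contains points $z_0,\dots,z_N$ with $|z_l-\theta_i|=l\ell/N$. The function $g$ is a form of degree $N$ in $(\cos z,\sin z)$, so Lagrange's formula gives
\[
 g(z)=\sum_{l=0}^Ng(z_l)\prod_{l'\ne l}\frac{\sin(z-z_{l'})}{\sin(z_l-z_{l'})}.
\]
For $z\in\Delta$ all the arguments have modulus at most $2\ell<1$, and $|z_l-z_{l'}|\ge|l-l'|\ell/N$. As $|\sin s-s|\le0.18|s|$ for $|s|\le1$, each quotient has modulus at most $3N/|l-l'|$. Thus
\[
 |g(z)|\le\tau_i\sum_{l=0}^N\frac{(3N)^N}{l!\,(N-l)!}=\tau_i\frac{(6N)^N}{N!}\le(6e)^N\tau_i\le e^{3N}\rho_i .
\]

\emph{Each $W_i$ has area at least $\pi\ell^2/(128m)$.} Define $v=\log(|g|/\rho_i)$ on $W_i$ and $v=0$ on $\Delta\setminus W_i$. This function is continuous and subharmonic on $\Delta$, with $0\le v\le3N$. With $\lambda=\log2$, let
\[
 S_n=\{z\in\Delta:2^{n-1}\lambda<v(z)<2^{n+1}\lambda\},\qquad \pi r_n^2=4\operatorname{area}(S_n),\qquad n\ge0 .
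\]
Suppose that $v(\zeta)\ge2^n\lambda$ and that the closed disc of radius $r_n$ about $\zeta$ lies in $\Delta$. We claim that this disc contains a point with $v\ge2^{n+1}\lambda$. If not, then $\zeta\in S_n$, so $r_n>0$. The set $S_n$ fills at most a quarter of the disc, and the mean of $v$ over the disc is at most
\[
 \tfrac34\,2^{n-1}\lambda+\tfrac14\,2^{n+1}\lambda<2^n\lambda\le v(\zeta).
\]
This contradicts subharmonicity.

Start from $\xi_i$, where $v\ge\lambda$; this point is more than $\ell/4$ from $\pr\Delta$. If $\sum_{n<m}r_n<\ell/4$, we could apply the claim $m$ times and reach a point with $v\ge2^m\lambda>3N$. Hence $\sum_{n<m}r_n\ge\ell/4$. The $S_n$ lie in $W_i$ and cover each point at most twice, so the Cauchy--Schwarz inequality gives
\[
 \frac{\ell^2}{16}\le m\sum_{n<m}r_n^2\le\frac{8m}{\pi}\operatorname{area}(W_i).
\]
This is the stated area bound. Since $\Delta$ has area $\pi\ell^2/4$, we conclude that $p-1\le32m$.
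\end{proof}

\subsection{Rolle's theorem in stages}

We now show that a large $k_i$ at a long direction uses up zeros of $G$. By \eqref{G}, applying $\pr_{y_i}^2$ to $G$ produces a real zero of high multiplicity at $\theta_i$. Applying all $t$ of these operators at once would lose about $t^2$ zeros. We apply them along a binary tree instead, and lose only about $t\log t$.

An \emph{arc} is a connected subset of $\R/\pi\Z$. For a nonzero real form $P$, let $Z_I(P)$ be the number of its zeros in the arc $I$, with multiplicity. If $\pr$ is a real directional derivative and $\pr P\ne0$, then
\begin{equation}\label{rolle}
 Z_I(\pr P)\ge Z_I(P)-2 .
\end{equation}
To see this, use the affine chart whose point at infinity is the direction of $\pr$. There $\pr$ is ordinary differentiation. The finite part of $I$ consists of at most two intervals, and Rolle's theorem loses at most one zero on each. The multiplicity at infinity does not decrease.

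For $S\subset L$ put $P_S=\big(\prod_{i\in S}\pr_{y_i}^2\big)G$.

\begin{lem}\label{lem:tree}
If $S$ is nonempty and $P_S\ne0$, then
\[
 D+\sum_{i\in S}k_i\le N+9|S|+4|S|\,\lceil\log_2|S|\rceil .
\]
\end{lem}

\begin{proof}
Every intermediate derivative below is nonzero, because $P_S$ is. Partition $\R/\pi\Z$ into consecutive arcs $I_i$, $i\in S$, with $\theta_i\in I_i$. Let $D_i$ be the number of the directions $\theta_1,\dots,\theta_D$ in $I_i$.

The set $I_i\setminus\{\theta_i\}$ consists of at most two arcs and contains at least $D_i-1$ zeros of $G$. By \eqref{rolle} it contains at least $D_i-9$ zeros of $P_{\{i\}}$. By \eqref{G}, $P_{\{i\}}$ also vanishes to order at least $k_i-2$ at $\theta_i$. Therefore
\[
 Z_{I_i}(P_{\{i\}})\ge D_i+k_i-11 .
\]
For a block $A$ of consecutive indices of $S$, let $I_A=\bigcup_{i\in A}I_i$. Suppose that $A$ is split into two such blocks $A'$ and $A''$. Then $P_A$ arises from $P_{A'}$ by $2|A''|$ differentiations, and from $P_{A''}$ by $2|A'|$. Applying \eqref{rolle} on $I_{A'}$ and on $I_{A''}$ gives
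\[
 Z_{I_A}(P_A)\ge Z_{I_{A'}}(P_{A'})+Z_{I_{A''}}(P_{A''})-4|A| .
\]
Repeated bisection reduces $S$ to singletons in $\lceil\log_2|S|\rceil$ rounds, and each round loses at most $4|S|$. So $P_S$ has at least
\[
 D+\sum_{i\in S}k_i-11|S|-4|S|\lceil\log_2|S|\rceil
\]
real zeros. Its degree is $N-2|S|$, and the lemma follows.
\end{proof}

It may happen that $P_L=0$. The next lemma covers this possibility.

\begin{lem}\label{lem:alt}
Suppose that $t\ge1$. Then either $U=\alpha x^N+\beta y^N$ in some frame, or
\begin{equation}\label{longsum}
 D+\sum_{i\in L}k_i\le N+11t+4t\lceil\log_2t\rceil .
\end{equation}
\end{lem}

\begin{proof}
Note that $2t\le N$ by Lemma~\ref{lem:short}. If $P_L\ne0$, apply Lemma~\ref{lem:tree}. So assume $P_L=0$.

Suppose first that $k_i<2t$ for all $i\in L$. Let $S\subset L$ be maximal with $P_S\ne0$; possibly $S$ is empty. Let $M=N-2|S|$ be the degree of $P_S$. For $i\in L\setminus S$ we have $\pr_{y_i}^2P_S=0$, so $x_i^{M-1}$ divides $P_S$. If there were two such indices, we would have both $M\ge4$ and $2(M-1)\le M$. Hence there is only one, and its $k_i$ is less than $2t$. Now \eqref{longsum} follows from Lemma~\ref{lem:tree}, or from $D\le N$ if $S$ is empty.

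Suppose instead that $k_i\ge2t$ for some $i\in L$, and work in the frame $(x,y)$ of $\theta_i$. Write
\[
 G+Nc_ix^{N-1}y=\sum_{l=0}^N\binom Nl a_lx^{N-l}y^l,\qquad
 \prod_{j\in L}\pr_{y_j}^2=\sum_{\nu=0}^{2t}e_\nu\,\pr_x^{2t-\nu}\pr_y^\nu .
\]
By \eqref{G}, $a_0=\dots=a_{2t-1}=0$. The operator annihilates $G$, and it annihilates $x^{N-1}y$ because it contains the factor $\pr_y^2$. Hence
\[
 \sum_\nu e_\nu a_{l+\nu}=0,\qquad 0\le l\le N-2t .
\]
At most one of the $\pr_{y_j}$ is proportional to $\pr_x$, so the largest $\nu$ with $e_\nu\ne0$ is at least $2t-2$. The recurrence therefore gives $a_l=0$ for all $l\le N-2$.

Write $U=\sum_l\gamma_lx^{N-l}y^l$. The coefficient of $x^{N-l}y^l$ in $G=RU$ is $(l+1)\gamma_{l+1}-(N-l+1)\gamma_{l-1}$, and we have shown that it vanishes for $2\le l\le N-2$. Since $k_i\ge4$, we have $\gamma_1=\gamma_2=0$. It follows that $\gamma_1=\dots=\gamma_{N-1}=0$.
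\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
By Lemma~\ref{lem:short},
\begin{equation}\label{total}
 \sum_ik_i=D+\sum_{i\notin L}(k_i-1)+\sum_{i\in L}(k_i-1)\le N+D+\sum_{i\in L}(k_i-3).
\end{equation}
If $t=0$, this is at most $2N$.

Let $t=1$, and let $i$ be the long index. By \eqref{G}, $G(1,y)=y\,f(y)$ in its frame, where $f(0)\ne0$, $\deg f\le N-1$, and $y^{k_i-2}$ divides $f'$. If $f$ is nonconstant, Rolle's theorem allows it at most $\deg f-k_i+3$ distinct real zeros. The only further zeros of $G$ are $y=0$ and, if $\deg f<N-1$, $x=0$. Thus $D\le N-k_i+3$. This also holds for constant $f$, when $D\le2$. Again \eqref{total} is at most $2N$.

Let $t\ge2$, and apply Lemma~\ref{lem:alt}. If $U=\alpha x^N+\beta y^N$, then $G=Nxy(\beta y^{N-2}-\alpha x^{N-2})$. The two axes contribute at most $2(N-1)$ to $\sum k_i$. There are at most two other real zeros of $G$. At these $\alpha x\ne0$ and
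\[
 g=N(N-1)(\alpha x^{N-2}y^2+\beta x^2y^{N-2})=N(N-1)\alpha x^{N-2}\ne0,
\]
where $(x,y)$ is on the unit circle. So $k_i=1$ there by \eqref{g}, and the total is at most $2N$.

In the remaining case, \eqref{longsum} and \eqref{total} give
\[
 \sum_ik_i\le2N+8t+4t\lceil\log_2t\rceil .
\]
The theorem follows, since $t\le T$, and $t=O(\sqrt N\log N)$ by Lemma~\ref{lem:long}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Separable Potentials}

Let $N\ge3$ and $V=f(q_1)+f(q_2)$, where $f'$ has degree $N-1$ and distinct real zeros $d_1,\dots,d_{N-1}$. The lines $q_1=d_j$, $q_2=d_j$ and $q_1=q_2$ are SLOs, which gives $2N-1$ lines. If $N$ is even we may take $f$ even. Then $q_1=-q_2$ is also an SLO, which gives $2N$. These potentials are not exceptional, and they realize the lower bounds for general vector fields stated in \cite{AGL}. For $N\ge5$ they have two directions with four or more lines.

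\subsection{The H\'enon-Heiles System}

For $V=\frac12r^2+\frac13r^3\sin3\phi$ in polar coordinates, we have $u'=\cos3\theta$ and $g=-2\sin3\theta$. The function $u'$ has three zeros modulo $\pi$, and $g$ vanishes at none of them. By \eqref{g}, each of these directions carries at most one line. So the three SLOs through the origin described in \cite{HM} are the only ones in the plane.

\subsection{Regular Polygons}

The hyper-H\'enon-Heiles potentials of \cite{HM} have $N$ SLOs through the origin. For even $N\ge4$, a suitable central term doubles this number. Let
\[
 V=r^N\cos N\phi+F(r^2),\qquad F'(1+y^2)=-\tfrac N2\operatorname{Re}(1+iy)^{N-1}.
\]
The right side of the second equation is an even polynomial in $y$ of degree $N-2$. It therefore defines a polynomial $F$ of degree $N/2$, with leading coefficient $\epsilon(N-1)$, where $\epsilon=(-1)^{N/2}$. On the line $q_1=1$,
\[
 \pr_{q_1}V=N\operatorname{Re}(1+iq_2)^{N-1}+2F'(1+q_2^2)=0 .
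\]
By symmetry, the $N$ side lines of a regular $N$-gon and its $N$ reflection axes are all SLOs. This arrangement of lines is classical; the point is that a gradient field of degree $N-1$ preserves it. For instance,
\[
 V=r^6\cos6\phi-5r^6+30r^4-48r^2
\]
has twelve SLOs.

These are all the SLOs. Indeed, $u=\cos N\theta+\epsilon(N-1)$ and $g=N(N-1)(\epsilon-\cos N\theta)$. Among the $N$ zeros of $u'$, the $N/2$ with $\cos N\theta_i=-\epsilon$ have $g\ne0$, so $k_i\le1$. At the others $c_i=\epsilon N$. There the coefficient of $(z-\theta_i)^2$ in $g$ is $\epsilon N^3(N-1)/2$, while in $M_i$ it is $\epsilon N^2(N-1)$. These differ, so $k_i\le3$ by \eqref{g}. Hence $\sigma(V)=2N$ and $T=0$, and the bound $2N$ of Theorem~\ref{thm:main} is attained in every even degree $N\ge4$.

The potential $\epsilon V$ tends to $+\infty$. For it, the motion along each of the $2N$ lines is periodic at all but finitely many of the accessible energies.

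\section{Discussion}

The largest number of SLOs of a nonexceptional planar potential of degree $N$ is $2N+O(\sqrt N\log^2N)$. For even $N\ge4$ it is exactly $2N$ within the class $T\le1$. Except when the leading term is central, the bound depends only on that term. The usual count at infinity, by the ramification of $\nabla U$, gives $\sum(k_i-1)\le2N-4$ and hence $3N-4$ lines. The gain here comes from the linear expression $g=u''+Nu$, which is available because the field is a gradient, and from the reality of the directions.

We have not shown that the error term in \eqref{main} can be removed. The constant $C$ supplied by Lemma~\ref{lem:long} is large, so \eqref{main} improves on $3N-4$ only for large $N$; the bounds in terms of $T$ do not involve this constant. We expect $\sigma(V)\le2N$ to hold for all nonexceptional potentials. By the proof of Theorem~\ref{thm:forms}, a counterexample would need at least two long directions.

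Our argument does not apply to force fields that are not gradients. It also leaves open the corresponding count of isolated SLOs for three or more degrees of freedom.

\end{document}
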